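\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof for rational exponents near $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H^\ell_{r,t}$ be the subdivision of the $\ell$-th rooted power of the height two tree with branching numbers $r$ and $t$. Jiang, Longbrake and Yepremyan proved that $\ex(n,H^\ell_{r,t})=O(n^{1+\frac{rt-1}{2rt+2r}})$ whenever $t\geq 2$ and $r\geq 2t+3$, which yields a two-parameter family of Tur\'an exponents near $3/2$.

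We give a short proof of this theorem. It shows that if the leaves of a copy of the subdivided tree determine one of its inner vertices, then they also determine the next vertex on the way to the center. One elementary edge bound for unbalanced bipartite graphs drives every such step.
\end{abstract}

\section{Introduction}

For a graph $H$, the {\it extremal number} $\ex(n,H)$ is the largest number of edges in an $H$-free graph on $n$ vertices. Much recent work on bipartite $H$ grew out of the {\it rational exponents conjecture} of Erd\H{o}s and Simonovits, which asks for a graph $H$ with $\ex(n,H)=\Theta(n^\theta)$ for each rational $\theta\in[1,2]$. Bukh and Conlon \cite{BC} proved the version for finite families of graphs. Single graphs were then found for many exponents, notably near one by Jiang and Qiu \cite{JQ} and near two by Conlon and Janzer \cite{CJ}. A proof of the whole conjecture was recently produced by the AI model GPT-6 Astra; see \cite{AB} and the account in \cite{REC}.

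That proof does not settle two stronger conjectures about specific graphs. Let $T$ be a tree with a set $R\subsetneq V(T)$ of {\it roots}. Its {\it $\ell$-th power} $T^\ell_R$ consists of $\ell$ copies of $T$ that agree on $R$ and are otherwise disjoint. For nonempty $S\subseteq V(T)\setminus R$, let $\rho(S)$ be the number of edges meeting $S$ divided by $|S|$, and put $\rho=\rho(V(T)\setminus R)$. The rooted tree is {\it balanced} if $\rho(S)\geq\rho$ for all such $S$. In that case $\ex(n,T^\ell_R)=\Omega(n^{2-1/\rho})$ for large $\ell$, by \cite{BC}. We write $F'$ for the {\it subdivision} of a graph $F$, in which every edge becomes a path of length two.

\begin{conjecture}[Bukh--Conlon \cite{BC}]\label{conj:BC}
Every balanced rooted tree satisfies $\ex(n,T^\ell_R)=O(n^{2-1/\rho})$ for each fixed $\ell$.
\end{conjecture}

\begin{conjecture}[Kang--Kim--Liu \cite{KKL}]\label{conj:KKL}
If $F$ is bipartite and $\ex(n,F)=O(n^{1+\alpha})$ for some $\alpha>0$, then $\ex(n,F')=O(n^{1+\alpha/2})$.
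\end{conjecture}

Let $T_{r,t}$ be the tree whose center has $r$ children, each of which has $t$ children. Root it at its leaves, and let $F^\ell_{r,t}$ be its $\ell$-th power. Improving on Jiang, Jiang and Ma \cite{JJM}, Conlon and Janzer confirmed Conjecture~\ref{conj:BC} for most of the balanced trees of this form.

\begin{theorem}[\cite{CJ}]\label{thm:CJ}
If $r\geq t+2\geq 3$ and $\ell\geq 1$, then $\ex(n,F^\ell_{r,t})=O(n^{1+\frac{rt-1}{rt+r}})$.
\end{theorem}

The graph $H^\ell_{r,t}=(F^\ell_{r,t})'$ is the $\ell$-th power of $T'_{r,t}$ rooted at its leaves. Jiang, Longbrake and Yepremyan \cite{JLY} proved the bound that both conjectures predict for it.

\begin{theorem}[Main theorem, \cite{JLY}]\label{thm:main}
For all integers $\ell\geq 1$, $t\geq 2$ and $r\geq 2t+3$,
\[\ex(n,H^\ell_{r,t})=O\big(n^{1+\frac{rt-1}{2rt+2r}}\big).\]
\end{theorem}

The case $t=1$ is covered by earlier work of Janzer \cite{Janzer}. The method of \cite{REC} treats subdivisions with two extra vertices attached, and it gives the larger exponent $1+\frac{1}{3-\alpha}$ in place of $1+\frac{\alpha}{2}$.

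Our purpose is to give a short proof of Theorem~\ref{thm:main}. The starting point is that of \cite{CJ,JLY}. In an $H^\ell_{r,t}$-free graph, a constant proportion of the copies of $T'_{r,t}$ with given leaves share an inner vertex, called an {\it anchor} in \cite{JLY}. The proof in \cite{JLY} splits into cases according to the position of the anchor, and into subcases according to degrees. These call for separate embedding arguments, including two new embedding lemmas for spiders.

We instead move the anchor. Once some of the leaves are fixed, the anchor is confined to a small set of vertices. An edge bound for unbalanced bipartite graphs then shows that it typically determines the vertex preceding it. Repeating this step, we find that the leaves determine the center, and then the whole tree. This is impossible, since there are far more trees than choices of leaves.

Several ingredients are borrowed. Fixing the leaves of all branches but one comes from \cite{CJ}. The use of Erd\H{o}s's hypergraph theorem in Claim~\ref{claim:spider} follows \cite{CJ,JLY}. Our determined vertices play the role of the light paths and spiders of \cite{CJL,JLY}, and they resemble the diverse families of \cite{REC}. The edge bound rests on an observation of Gerbner and Palmer \cite{GP}. The new part is the way this bound is used, in Corollary~\ref{cor:lists} and Lemmas~\ref{lem:small} and~\ref{lem:move}. Only the three classical results in Section~\ref{sec:notation} are used without proof.

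Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:subdiv} proves the edge bound. Section~\ref{sec:determined} introduces determined vertices and shows how to move them. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

\section{Notation and standard tools}\label{sec:notation}

Fix $\ell,r,t$ as in Theorem~\ref{thm:main}, and write
\[T=T'_{r,t},\quad F=F^\ell_{r,t},\quad H=F',\quad m=e(T)=2rt+2r,\quad k=v(F),\quad \gamma=\frac{t}{2t+1}.\]
Note that $\frac13\leq\gamma<1$. We label $T$ as in \cite{JLY}.

\begin{definition}[The tree $T$]
The tree $T$ is the union of the paths $wx_iy_i$ and $y_iv_{i,j}z_{i,j}$ for $i\in[r]$ and $j\in[t]$. The $x_i$ and the $v_{i,j}$ are its {\it subdividing vertices}. Put $Z_i=\{z_{i,1},\dots,z_{i,t}\}$, and let $Z=Z_1\cup\dots\cup Z_r$ be the set of leaves. The {\it spider} $S_i$ is the subtree with leaf set $Z_i\cup\{w\}$. It consists of $t+1$ paths of length two starting at $y_i$.
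\end{definition}

The first tool is the regularization lemma of Erd\H{o}s and Simonovits, in the form given by Jiang and Seiver.

\begin{lemma}[\cite{JS}, Proposition 2.7]\label{lem:regular}
For each $0<\varepsilon<1$ there is a $K$ such that the following holds for all $C\geq1$ and all sufficiently large $N$. Every $N$-vertex graph with at least $CN^{1+\varepsilon}$ edges has a subgraph $G$ on $n\geq N^{\frac{\varepsilon(1-\varepsilon)}{2(1+\varepsilon)}}$ vertices with $e(G)\geq\frac{2C}{5}n^{1+\varepsilon}$ and $\Delta(G)\leq K\delta(G)$.
\end{lemma}

\begin{lemma}[\cite{Erdos}]\label{lem:erdos}
Let $\Gamma$ be a fixed $q$-partite $q$-uniform hypergraph. A $\Gamma$-free $q$-uniform hypergraph on $N$ vertices has $o(N^q)$ edges.
\end{lemma}

\begin{lemma}[\cite{AKS,Furedi}]\label{lem:AKS}
If $J$ is a bipartite graph in which all vertices of one part have degree at most $q$, then $\ex(N,J)=O(N^{2-1/q})$.
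\end{lemma}

The copies of the vertices $y_i$ form one part of $F$, and they have degree $t+1$. Since $2-\frac1{t+1}=\frac1{1-\gamma}$, Lemma~\ref{lem:AKS} gives a constant $c$ such that
\begin{equation}\label{eq:exF}
\ex(N,F)^{1-\gamma}\leq cN\quad\text{for all }N\geq1.
\end{equation}

\section{An edge bound for subdivisions}\label{sec:subdiv}

We begin with the observation of Gerbner and Palmer, who stated it for Berge hypergraphs. We include their proof.

\begin{lemma}[\cite{GP}]\label{lem:GP}
Let $B$ be an $H$-free bipartite graph with parts $X,Y$ in which every vertex of $Y$ has degree at least $k$. Then $|Y|\leq\ex(|X|,F)$.
\end{lemma}

\begin{proof}
Go through the vertices $y\in Y$, assigning to each a pair in $N(y)$ that has not yet been assigned. At every stage the assigned pairs form an $F$-free graph on $X$, since a copy of $F$ would give a copy of $F'=H$ in $B$. This graph therefore contains no $K_k$, so an unassigned pair is always available. At the end it has $|Y|$ edges.
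\end{proof}

Deleting vertices of low degree turns this into a bound on the number of edges. Closely related bounds for subdivisions of complete bipartite graphs were obtained by K\"odm\"on, Li and Zeng \cite{KLZ}. Put $C_0=6kc$.

\begin{lemma}\label{lem:edges}
Let $B$ be an $H$-free bipartite graph with nonempty parts $X,Y$. If $e(B)\geq3k|Y|$, then $e(B)\leq C_0|X||Y|^\gamma$.
\end{lemma}

\begin{proof}
We use induction on $|X|+|Y|$. Write $e=e(B)$.

Suppose first that $e\geq6k|Y|$, so that $|X|\geq2$. Delete a vertex of $X$ of least degree. At least $e(1-1/|X|)\geq3k|Y|$ edges remain. By induction $e(1-1/|X|)\leq C_0(|X|-1)|Y|^\gamma$, which is the required bound.

Suppose next that some $y\in Y$ has degree less than $k$, so that $|Y|\geq2$. Deleting $y$ leaves at least $e-k\geq3k(|Y|-1)$ edges. By induction, Bernoulli's inequality and $\frac13\leq\gamma<1$,
\[e\Big(1-\frac1{3|Y|}\Big)\leq e-k\leq C_0|X|(|Y|-1)^\gamma\leq C_0|X||Y|^\gamma\Big(1-\frac1{3|Y|}\Big).\]

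In the remaining case, Lemma~\ref{lem:GP} and \eqref{eq:exF} give $|Y|^{1-\gamma}\leq c|X|$. Hence $e<6k|Y|\leq C_0|X||Y|^\gamma$.
\end{proof}

We will only use the following consequence. It says that a vertex of a small set is almost always entered from one of boundedly many neighbors.

\begin{corollary}\label{cor:lists}
Let $G$ be an $H$-free bipartite graph and let $Y\subseteq V(G)$. One can give each $y\in Y$ a list $L(y)$ of at most $3k$ vertices so that every vertex $x$ has at most $C_0|Y|^\gamma$ neighbors $y\in Y$ with $x\notin L(y)$.
\end{corollary}

\begin{proof}
The two parts of $G$ can be treated separately, so assume that $Y$ lies in one part, and let $X$ be the other. We delete vertices from $G[X,Y]$ one at a time until one side is empty. At each step, Lemma~\ref{lem:edges} provides either a vertex $y\in Y$ of current degree less than $3k$, or a vertex $x\in X$ of current degree at most $C_0|Y|^\gamma$. Delete this vertex, and in the first case let $L(y)$ be its current neighborhood. Vertices of $Y$ that are never deleted get empty lists.

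If $y\in Y$ is a neighbor of $x$ and $x\notin L(y)$, then $x$ was deleted while $y$ was still present. For a given $x$ there are at most $C_0|Y|^\gamma$ such $y$.
\end{proof}

\section{Determined vertices}\label{sec:determined}

Suppose from now on that Theorem~\ref{thm:main} fails. Pass to bipartite subgraphs with at least half of the edges, and apply Lemma~\ref{lem:regular} with $\varepsilon=(rt-1)/m$ and larger and larger $C$. We obtain a sequence of $H$-free bipartite graphs $G$, where $G$ has $n\to\infty$ vertices, all its degrees lie between $d$ and $Kd$, and
\begin{equation}\label{eq:dense}
n^{rt}=o(nd^m).
\end{equation}
In particular $d\to\infty$. Asymptotic notation refers to this sequence and is uniform over all choices of vertices of $G$. We pass to subsequences when necessary.

The inequality $r\geq2t+2+\frac1t$ is equivalent to $\frac m{rt-1}\leq2+\frac2t+\frac1{t^2}$, so \eqref{eq:dense} gives $n=o(d^{2+2/t+1/t^2})$. Since $\frac1\gamma=2+\frac1t$, and $\frac1t+\frac1{t^2}\leq1$ for $t\geq2$, it follows that
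\begin{equation}\label{eq:small}
d^2,\quad \frac nd\quad\text{and}\quad\frac{n^t}{d^{2t}}\quad\text{are all } o(d^{1/\gamma}).
\end{equation}

An {\it embedding} is an injective homomorphism into $G$. We count embeddings of $T$ one vertex at a time: the first vertex has $n$ possible images, and a vertex adjacent to an earlier one has $O(d)$.

\begin{definition}[Large families and determined vertices]
A family $\F$ of embeddings of $T$ is {\it large} if $|\F|=\Omega(nd^m)$. A set $A\subseteq V(T)$ {\it determines} a vertex $u\in V(T)$ in $\F$ if, for every map $g:A\to V(G)$, the members of $\F$ that extend $g$ send $u$ to $O(1)$ different vertices.
\end{definition}

The family of all embeddings is large, as it has at least $n(d-m)^m$ members. Determination is preserved when $\F$ shrinks or $A$ grows. It is also transitive: if $A$ determines every vertex of $A'$ and $A\cup A'$ determines $u$, then $A$ determines $u$.

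For an edge $uu'$ of $T$, the {\it $u'$-side} is the component of $T-u$ containing $u'$.

\begin{lemma}\label{lem:small}
Let $\F$ be large, let $uu'$ be an edge of $T$, and let $U$ be a set of vertices on the $u'$-side. Suppose that for every $g:U\to V(G)$, the members of $\F$ that extend $g$ send $u$ into a set $Y_g$ of size $o(d^{1/\gamma})$. Then $U\cup\{u\}$ determines $u'$ in a large subfamily of $\F$.
\end{lemma}

\begin{proof}
Let $L_g$ be the lists that Corollary~\ref{cor:lists} gives for $Y_g$. Discard each $f\in\F$ with $f(u')\notin L_g(f(u))$, where $g=f|_U$. In what remains, $U\cup\{u\}$ determines $u'$.

To count the discarded members, embed the $u'$-side first. This fixes $g$ and $f(u')$, so there are at most $C_0|Y_g|^\gamma=o(d)$ choices for $f(u)$. Every further vertex has $O(d)$ choices. Hence only $o(nd^m)$ members are discarded.
\end{proof}

Let $u'$ be a subdividing vertex, with neighbors $a$ and $u$. Once the image of $a$ is fixed, $u$ has $O(d^2)$ possible images. By \eqref{eq:small}, Lemma~\ref{lem:small} applies with $U=\{a\}$. Starting from all embeddings and treating the subdividing vertices in turn, we obtain the following.

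\begin{corollary}\label{cor:F0}
There is a large family $\F_0$ in which every subdividing vertex is determined by its two neighbors.
\end{corollary}

The next lemma moves a determined vertex along an edge.

\begin{lemma}\label{lem:move}
Let $\F\subseteq\F_0$ be large, let $uu'$ be an edge of $T$, and let $U$ be a set of vertices on the $u'$-side. Suppose that $U\cup P$ determines $u$ in $\F$, where either
\begin{enumerate}
\item[(a)] $P$ consists of one neighbor of $u$ other than $u'$, or
\item[(b)] $P=Z_i$ and $(u,u')$ is $(y_i,x_i)$ or $(x_i,w)$, for some $i\in[r]$.
\end{enumerate}
Then $U\cup P$ determines $u'$ in a large subfamily of $\F$.
\end{lemma}

\begin{proof}
Put $D=d$ in case (a) and $D=d^{2t}$ in case (b). For a constant $\eta>0$, call $f\in\F$ {\it poor} if the members of $\F$ that agree with $f$ on $U\cup\{u\}$ have at most $\eta D$ different restrictions to $P$. We first count the poor members.

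In case (a), embed the $u'$-side and $u$ first. The vertex of $P$ then has at most $\eta d$ choices, and every further vertex has $O(d)$. In case (b), first embed everything except the $2t$ vertices $v_{i,j},z_{i,j}$ with $j\in[t]$, in one of $O(nd^{m-2t})$ ways. There are then at most $\eta d^{2t}$ choices for the restriction to $Z_i$, and after that $O(1)$ choices for each $v_{i,j}$, because $\F\subseteq\F_0$. In both cases there are $O(\eta nd^m)$ poor members, with an implied constant independent of $\eta$. Fix $\eta$ so small that the family $\F^*$ of members that are not poor is large.

Now fix $g:U\to V(G)$, and let $Y_g$ be the set of images of $u$ under the members of $\F^*$ that extend $g$. Among the members of $\F$ that extend $g$, each image in $Y_g$ occurs together with more than $\eta D$ restrictions to $P$. Each of the at most $n^{|P|}$ restrictions occurs with $O(1)$ images of $u$, since $U\cup P$ determines $u$. By double counting and \eqref{eq:small},
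\[|Y_g|=O(n^{|P|}/D)=o(d^{1/\gamma}).\]
Lemma~\ref{lem:small} gives a large subfamily of $\F^*$ in which $U\cup\{u\}$ determines $u'$. By transitivity, so does $U\cup P$.
\end{proof}

A first determined vertex comes from the standard maximality argument, which also produces the anchors of \cite{JLY}.

\begin{definition}[Linked maps]
Let $S$ be a subtree of $T$ with leaf set $A$. A map $g:A\to V(G)$ is {\it $S$-linked} if it extends to $v(H)$ embeddings of $S$ whose images are pairwise disjoint outside $g(A)$.
\end{definition}

\begin{lemma}\label{lem:anchor}
Let $S$ be $T$ or one of the spiders $S_i$, and let $A$ be its leaf set. Let $\F$ be large, and suppose that $f|_A$ is not $S$-linked for any $f\in\F$. Then $A$ determines some non-leaf vertex of $S$ in a large subfamily of $\F$.
\end{lemma}

\begin{proof}
For each $g=f|_A$ with $f\in\F$, take a maximal collection of embeddings of $S$ that extend $g$ and are pairwise disjoint outside $g(A)$. Their non-leaf vertices form a set $R_g$ of size at most $v(H)v(T)$. By maximality, every $f\in\F$ that extends $g$ sends some non-leaf vertex $u$ of $S$ into $R_g$. By the pigeonhole principle, the same $u$ works for at least $|\F|/v(T)$ members of $\F$.
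\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ and $\F_0$ be as in Section~\ref{sec:determined}. We show that $Z$ determines every vertex of $T$ in some large family.

\begin{claim}\label{claim:spider}
There is a large family $\F_1\subseteq\F_0$ in which $Z_i\cup\{w\}$ determines $y_i$ for every $i\in[r]$.
\end{claim}

\begin{proof}
We treat the indices in turn. So fix $i$ and a large family $\F\subseteq\F_0$, and put $A=Z_i\cup\{w\}$.

Let $\Lambda$ be the $(t+1)$-uniform hypergraph on $V(G)$ whose edges are the images of the $S_i$-linked maps. Let $\Gamma$ be the $(t+1)$-partite hypergraph with edges $\{w_a\}\cup Z_b$ for $a\in[\ell]$ and $b\in[r]$, where $w_1,\dots,w_\ell$ are the copies of $w$ in $H$. The graph $H$ is obtained by placing a spider on each edge of $\Gamma$. If $\Lambda$ contained $\Gamma$, we could choose these spiders one at a time, each with its non-leaf vertices avoiding the fewer than $v(H)$ vertices already used. This would give a copy of $H$, so $\Lambda$ is $\Gamma$-free.

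We count the $f\in\F$ for which $f|_A$ is $S_i$-linked. There are $n$ choices for $f(y_i)$. The $O(d^2)$ vertices within distance two of $f(y_i)$ span $o(d^{2t+2})$ edges of $\Lambda$ by Lemma~\ref{lem:erdos}, so there are $o(d^{2t+2})$ choices for $f|_A$. The subdividing vertices of $S_i$ then have $O(1)$ choices, and the rest of $T$ has $O(d^{m-2t-2})$. The total is $o(nd^m)$, and we discard these members.

By Lemma~\ref{lem:anchor}, $A$ determines a non-leaf vertex $u$ of $S_i$ in a large subfamily. If $u=y_i$, we are done. Otherwise the neighbors of $u$ are $y_i$ and some $a\in A$. Then Lemma~\ref{lem:move}(a), with $u'=y_i$, $P=\{a\}$ and $U=A\setminus P$, shows that $A$ determines $y_i$ in a large subfamily.
\end{proof}

\begin{claim}\label{claim:center}
There is a large family $\F_2\subseteq\F_1$ in which $Z$ determines $w$.
\end{claim}

\begin{proof}
Since $G$ is $H$-free and $v(H)\geq\ell$, no map $Z\to V(G)$ is $T$-linked. By Lemma~\ref{lem:anchor}, $Z$ determines a non-leaf vertex $u$ of $T$ in a large subfamily of $\F_1$.

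Suppose that $u\neq w$, and let $u'$ be the next vertex on the path from $u$ to $w$. Put $P=\{z_{i,j}\}$ if $u=v_{i,j}$, and $P=Z_i$ if $u\in\{x_i,y_i\}$. The set $U=Z\setminus P$ lies on the $u'$-side. Hence, by Lemma~\ref{lem:move}, $Z$ determines $u'$ in a large subfamily. After at most three such steps we reach $w$.
\end{proof}

In $\F_2$, the set $Z$ determines $w$. It therefore determines every $y_i$ by Claim~\ref{claim:spider}, and then every subdividing vertex by Corollary~\ref{cor:F0}. There are at most $n^{rt}$ maps $Z\to V(G)$, so $|\F_2|=O(n^{rt})$. As $\F_2$ is large, this contradicts \eqref{eq:dense}.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item The same proof gives Theorem~\ref{thm:main} for all $t\geq2$ and $r\geq2t+1$ if Theorem~\ref{thm:CJ} is used in place of Lemma~\ref{lem:AKS}. Indeed, the value of $\gamma$ and the lower bound on $r$ enter only through \eqref{eq:exF}, \eqref{eq:small} and $\frac13\leq\gamma<1$. Put $\alpha=\frac{rt-1}{rt+r}$, which lies in $[\frac12,1)$, and take $\gamma=\frac{\alpha}{1+\alpha}\geq\frac13$. Then \eqref{eq:exF} is Theorem~\ref{thm:CJ}, and \eqref{eq:dense} says that $n=o(d^{2/\alpha})$. The three estimates in \eqref{eq:small} follow from
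\[2<1+\frac1\alpha,\qquad \frac2\alpha-1\leq1+\frac1\alpha,\qquad \frac{2t}\alpha-2t\leq1+\frac1\alpha.\]
These are equivalent to $\alpha<1$, $\alpha\geq\frac12$ and $r\geq2t+1$, respectively.

\item Conjecture~\ref{conj:BC} predicts the same bound for all $r\geq t$. For $t\geq2$, the only step of the argument in the first remark that needs more than $r\geq t+2$ is case (b) of Lemma~\ref{lem:move}. A version of Corollary~\ref{cor:lists} for paths of length two might narrow this gap.
\end{enumerate}

\end{document}
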